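\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theo}{Theorem \ref{main}}
\newtheorem*{coro}{Corollary \ref{join}}
\newtheorem*{prop}{Proposition \ref{key}}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\init}{in}
\newcommand{\GL}{GL_n(K)}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[Generic relations and exterior shifting of joins]
{Relations among generic monomials and Murai's inequality for exterior algebraic shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta(\sigma)$ be the exterior algebraic shift of a simplicial complex $\sigma$,
and $\Delta_\varphi(\sigma)$ its shift by an arbitrary invertible matrix $\varphi$.
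Murai proved that every initial segment of the reverse lexicographic order on $d$-sets
contains at least as many faces of $\Delta(\sigma)$ as of $\Delta(\Delta_\varphi(\sigma))$,
and he deduced a conjecture of Nevo on joins.
We give a short proof over any infinite field.
It rests on one observation: the leading part of a linear relation among generic monomials
modulo an ideal is a relation among the same generic monomials modulo the initial ideal.
\end{abstract}

\maketitle

\section*{Introduction}

Kalai's exterior algebraic shifting turns a simplicial complex $\sigma$ into a shifted complex
$\Delta(\sigma)$ with the same face numbers.
For the join $\sigma*\tau=\{S\cup R: S\in\sigma,\ R\in\tau\}$ of complexes on disjoint vertex sets,
Kalai \cite{K} expected $\Delta(\sigma*\tau)$ and $\Delta(\Delta(\sigma)*\Delta(\tau))$ to agree.
Nevo \cite{N} showed that they can differ even when $\tau$ consists of two points.
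For that case he conjectured that, in each dimension where they differ,
the first set on which they disagree is a face of $\Delta(\sigma*\tau)$.

Murai \cite{M} settled the conjecture by the two results below.
As in his paper, for distinct $d$-subsets $R,S$ of $[n]=\{1,\dots,n\}$ we write $R\prec S$
when the least element of their symmetric difference lies in $R$,
and we call $\prec$ the reverse lexicographic order.
(It is called lexicographic in \cite{K,N}.)
Put
$$m_{\preceq S}(\sigma)=|\{R\in\sigma : |R|=|S|,\ R\preceq S\}|.$$
Throughout, $K$ is an infinite field.
The operations $\Delta$ and $\Delta_\varphi$ are recalled in \S 3.

\begin{theo}[Murai]
If $\sigma$ is a simplicial complex on $[n]$, $\varphi\in\GL$ and $S\subset[n]$, then
$$m_{\preceq S}(\Delta(\sigma))\geq m_{\preceq S}(\Delta(\Delta_\varphi(\sigma))).$$
\end{theo}

\begin{coro}[Murai]
If $\sigma$ and $\tau$ are simplicial complexes on $[k]$ and $[n]\setminus[k]$ respectively,
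and $S\subset[n]$, then
$$m_{\preceq S}(\Delta(\sigma*\tau))\geq m_{\preceq S}(\Delta(\Delta(\sigma)*\Delta(\tau))).$$
\end{coro}

Nevo's conjecture follows on taking for $S$ the first $d$-set that belongs to exactly one of the two complexes.

The purpose of this note is to simplify the proof.
Let $E$ be the exterior algebra over $K$ on $e_1,\dots,e_n$,
let $P=K[x_{ij}:1\le i,j\le n]$ be a polynomial ring, and let $L$ be its field of fractions.
The \emph{generic linear forms} and \emph{generic monomials} are the elements
$$f_j=\sum_{i=1}^n x_{ij}e_i,\qquad
f_R=f_{j_1}\wedge\dots\wedge f_{j_d}\quad (R=\{j_1<\dots<j_d\})$$
of $P\otimes_K E$.
For a graded ideal $J\subset E$ and a family $\F\subset\binom{[n]}{d}$, let $r_J(\F)$ be the dimension of
the $L$-span of the images of the $f_R$, $R\in\F$, in $L\otimes_K(E/J)$.
Both sides of Murai's inequality are ranks of this kind, so it suffices to prove the following.

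\begin{prop}
For every graded ideal $J\subset E$ and every $\F\subset\binom{[n]}{d}$,
$$r_J(\F)\geq r_{\init(J)}(\F).$$
\end{prop}

The earlier arguments keep track of the whole subspace $J_d$.
Murai deforms a Gr\"obner basis of $J$ in a one-parameter family and constructs a basis of that family in each degree.
He then chooses coordinates generic for many fibres at once and compares minors, using rank lemmas from \cite{MH}.
Conca \cite{C} had proved the polynomial ring analogue by passing to the top exterior power of a graded piece of the ideal
and comparing supports there after a generic change of coordinates.
Trung \cite{T} proved the related inequality for reduction numbers, using generic linear forms and weight orders.
The operations $\Delta_\varphi$ were later studied in \cite{DJL},
where $\Delta(\sigma)$ is compared with the partial shifts of $\sigma$ themselves.

The device of grading the entries of the generic matrix should be credited to Conca \cite{C},
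and encoding an order by weights is standard.
Our simplification is to apply the grading to a single linear relation in the quotient by $J$.
The implication we need then runs from $J$ to $\init(J)$, so nothing has to be lifted from $\init(J)$ back to $J$.
As a result, Proposition \ref{key} needs no Gr\"obner basis, no family of ideals,
no basis or exterior power of $J_d$, and no comparison of minors.

In \S 1 we recall how ranks of generic monomials describe generic initial ideals.
Proposition \ref{key} is proved in \S 2, and Murai's results are deduced in \S 3.

\section{Generic initial ideals and generic monomials}

We order the monomials $e_R=e_{j_1}\wedge\dots\wedge e_{j_d}$ of each degree by $\prec$.
For homogeneous $u\neq0$ in $E$, let $\init(u)$ be the largest monomial occurring in $u$.
For a graded ideal $J$, these monomials, with $u\in J$, span the \emph{initial ideal} $\init(J)$,
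which has the same dimension as $J$ in every degree.
A matrix $\psi=(a_{ij})\in\GL$ acts on $E$ as the algebra automorphism with $\psi(e_j)=\sum_i a_{ij}e_i$.

By \cite[Theorem 1.6]{AHH}, the ideal $\init(\psi(J))$ takes a single value as $\psi$ ranges over some
nonempty Zariski open set $U\subset\GL$.
This value is the \emph{generic initial ideal} $\Gin(J)$.
It does not depend on $U$, because any two nonempty open subsets of $\GL$ meet.
Replacing $U$ by $U\varphi^{-1}$ shows that
\begin{equation}\label{inv}
\Gin(\varphi(J))=\Gin(J)\qquad\text{for all }\varphi\in\GL.
\end{equation}

The next lemma is the well-known translation between this definition and Kalai's original definition of shifting
(compare \cite{K,N} and \cite[\S 2]{CR}).
We include the proof for completeness.

\begin{lemma}\label{count}
If $J\subset E$ is a graded ideal and $\F$ is an initial segment of $\binom{[n]}{d}$ for $\prec$, then
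$$|\{R\in\F : e_R\notin\Gin(J)\}|=r_J(\F).$$
\end{lemma}

\begin{proof}
Let $\psi\in\GL$.
We have $e_R\in\init(\psi^{-1}(J))$ exactly when $\psi(e_R)$ is, modulo $J$,
a linear combination of the $\psi(e_T)$ with $T\prec R$.
So the number of $R\in\F$ with $e_R\notin\init(\psi^{-1}(J))$ is the rank of the vectors $\psi(e_R)$, $R\in\F$, in $E/J$.
These vectors are the values of the $f_R$ at $(x_{ij})=\psi$.
A matrix over $P$ attains its rank over $L$ on a nonempty open set, so their rank is $r_J(\F)$ for all $\psi$ in such a set.
Choose $\psi$ in this set with $\psi^{-1}\in U$.
\end{proof}

\section{Proof of Proposition \ref{key}}

Grade the algebra $P\otimes_K E$ by the weights
$$w(e_i)=-2^{n-i},\qquad w(x_{ij})=2^{n-i}.$$
This grading has two properties.
\begin{itemize}
\item[(a)] Every $f_R$ is homogeneous of weight $0$, since every $x_{ij}e_i$ is.
\item[(b)] For $|R|=|T|$, we have $R\prec T$ if and only if $w(e_R)<w(e_T)$, since $2^{n-i}>\sum_{i<l\le n}2^{n-l}$.
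\end{itemize}

\begin{proposition}\label{key}
For every graded ideal $J\subset E$ and every $\F\subset\binom{[n]}{d}$,
$$r_J(\F)\geq r_{\init(J)}(\F).$$
\end{proposition}

\begin{proof}
It is enough to show that generic monomials of degree $d$ which are linearly dependent modulo $J$
are also dependent modulo $\init(J)$.
After clearing denominators, a dependence modulo $J$ reads
$$u=\sum_R p_Rf_R\in P\otimes_K J_d,$$
with $p_R\in P$ not all zero.
Let $c$ be the largest weight of a monomial occurring in any $p_R$, and let $q_R$ be the part of $p_R$ of weight $c$.
The $q_R$ are not all zero.
By (a), no term of $u$ has weight above $c$, and the part of $u$ of weight $c$ is
$$v=\sum_R q_Rf_R.$$

Write $u=\sum_\mu \mu\,u_\mu$, where $\mu$ runs over the monomials of $P$ and $u_\mu\in J_d$.
If $\mu\,e_T$ occurs in $v$, then $e_T$ occurs in $u_\mu$ and no monomial of larger weight does.
By (b), $e_T=\init(u_\mu)\in\init(J)$.
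Hence $v\in P\otimes_K\init(J)$, which is the required dependence.
\end{proof}

\section{Exterior shifting and joins}

For a simplicial complex $\sigma$ on $[n]$, let $J_\sigma\subset E$ be the ideal spanned by the $e_R$ with $R\notin\sigma$.
The complexes $\Delta(\sigma)$ and $\Delta_\varphi(\sigma)$, for $\varphi\in\GL$, are determined by
$$J_{\Delta(\sigma)}=\Gin(J_\sigma),\qquad J_{\Delta_\varphi(\sigma)}=\init(\varphi(J_\sigma)).$$
Each has as many faces as $\sigma$, since $\dim_K E/J_\sigma=|\sigma|$.

\begin{theorem}[{\cite[Theorem 3.1]{M}}]\label{main}
If $\sigma$ is a simplicial complex on $[n]$, $\varphi\in\GL$ and $S\subset[n]$, then
$$m_{\preceq S}(\Delta(\sigma))\geq m_{\preceq S}(\Delta(\Delta_\varphi(\sigma))).$$
\end{theorem}

\begin{proof}
Put $J=\varphi(J_\sigma)$ and $\F=\{R\subset[n]: |R|=|S|,\ R\preceq S\}$.
Then $\Gin(J)=J_{\Delta(\sigma)}$ by \eqref{inv}, and $\Gin(\init(J))=J_{\Delta(\Delta_\varphi(\sigma))}$ by definition.
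Lemma \ref{count} and Proposition \ref{key} give
\[
m_{\preceq S}(\Delta(\sigma))=r_J(\F)\geq r_{\init(J)}(\F)=m_{\preceq S}(\Delta(\Delta_\varphi(\sigma))).\qedhere
\]
\end{proof}

As in \cite{M}, the statement on joins comes from block diagonal matrices.
Here each of $\sigma$ and $\tau$ is shifted on its own vertex set.

\begin{cor}[{\cite[Corollary 3.2]{M}}]\label{join}
If $\sigma$ and $\tau$ are simplicial complexes on $[k]$ and $[n]\setminus[k]$ respectively,
and $S\subset[n]$, then
$$m_{\preceq S}(\Delta(\sigma*\tau))\geq m_{\preceq S}(\Delta(\Delta(\sigma)*\Delta(\tau))).$$
\end{cor}

\begin{proof}
Regard $J_\sigma$ and $J_\tau$ as ideals of the subalgebras generated by $e_1,\dots,e_k$ and by $e_{k+1},\dots,e_n$.
Choose $\alpha\in GL_k(K)$ and $\beta\in GL_{n-k}(K)$ with $\Delta_\alpha(\sigma)=\Delta(\sigma)$ and
$\Delta_\beta(\tau)=\Delta(\tau)$, and let $\varphi=\alpha\oplus\beta$.
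The ideal $\varphi(J_{\sigma*\tau})$ contains $\alpha(J_\sigma)$ and $\beta(J_\tau)$.
So its initial ideal contains $J_{\Delta(\sigma)}$ and $J_{\Delta(\tau)}$, which together generate
$J_{\Delta(\sigma)*\Delta(\tau)}$.
Thus $\Delta_\varphi(\sigma*\tau)\subset\Delta(\sigma)*\Delta(\tau)$.
Both complexes have $|\sigma||\tau|$ faces, so they are equal.
Now apply Theorem \ref{main} to $\sigma*\tau$ and $\varphi$.
\end{proof}

\begin{rem}
The same argument gives Murai's version for two term orders \cite[Proposition 2.4]{M}.
Let $<$ and $<'$ be term orders, that is, restrictions to squarefree monomials of monomial orders in $n$ variables.
Extend $<'$ to a translation invariant total order on $\mathbb{Z}^n$, and take weights in this ordered group,
with $w(e_i)=-w(x_{ij})$ the $i$th unit vector.
Then (a) and (b) hold for $<'$, so Proposition \ref{key} holds for $\init_{<'}$.
The proof of Lemma \ref{count} applies unchanged to $<$.
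With $d=|S|$ and $\F=\{R\in\binom{[n]}{d}: e_R<e_S\}$, it yields
$$|\{e_R\in\Gin_<(J): |R|=d,\ e_R\geq e_S\}|=\dim_KJ_d-|\F|+r_J(\F).$$
Therefore the left side does not increase when $J$ is replaced by $\init_{<'}(J)$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{AHH}
A. Aramova, J. Herzog and T. Hibi,
Gotzmann theorems for exterior algebras and combinatorics,
\textit{J. Algebra} \textbf{191} (1997), 174--211.

\bibitem{C}
A. Conca,
Reduction numbers and initial ideals,
\textit{Proc. Amer. Math. Soc.} \textbf{131} (2003), 1015--1020.

\bibitem{CR}
A. Conca and T. R\"omer,
Generic initial ideals and fibre products,
arXiv:0707.0678.

\bibitem{DJL}
A. Della Vecchia, M. Joswig and F. Lenzen,
Partial algebraic shifting,
arXiv:2410.24044.

\bibitem{K}
G. Kalai,
Algebraic shifting,
\textit{in} ``Computational Commutative Algebra and Combinatorics'' (T. Hibi, Ed.),
Adv. Stud. Pure Math. \textbf{33}, 2002, 121--163.

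\bibitem{M}
S. Murai,
Generic initial ideals and exterior algebraic shifting of the join of simplicial complexes,
arXiv:math/0506298.

\bibitem{MH}
S. Murai and T. Hibi,
Algebraic shifting and graded Betti numbers,
arXiv:math/0503685.

\bibitem{N}
E. Nevo,
Algebraic shifting and basic constructions on simplicial complexes,
\textit{J. Algebraic Combin.} \textbf{22} (2005), 411--433.

\bibitem{T}
N. V. Trung,
Constructive characterization of the reduction numbers,
arXiv:math/0209375.

\end{thebibliography}
\end{document}
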